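\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Retarded interactions and the zeroth law of thermodynamics: amplification and damping of lattice oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The oscillations of a harmonic lattice with retarded interactions are studied on the basis of the exact characteristic equation. It is proved that a long chain of identical atoms has exponentially growing modes for every retardation time and for all force constants with a finite first moment. Hence the complete damping previously claimed for this model does not occur, and forced oscillations do not become stationary. For an arbitrary finite structure in any dimension, instability is proved whenever the product of the frequency scale and the largest retardation does not exceed $1/3$. The growth rate is bounded below explicitly. The constant $1/3$ cannot be replaced by any number above $\pi/2$: beyond this value there are diatomic chains in which retardation alone damps every oscillation.
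\end{abstract}

\begin{keyword}
zeroth law of thermodynamics; crystal dynamics; retarded interactions; instability; sum rules
\end{keyword}

\maketitle

\section{Introduction}

One form of the zeroth law of thermodynamics says that a macroscopic system left to itself settles into a steady state~\cite{Uhlenbeck}. Whether this tendency comes from probability or from the retardation of forces has been debated since the exchange between Ritz and Einstein~\cite{Ritz}.

Zakharov and Zakharov~\cite{ZZ0,ZZ} proposed a test of the second possibility: a Born--von Karman chain in which each atom responds to the retarded displacements of the others. From the first order in the retardation they concluded that all free oscillations decay, and that a driven chain forgets its initial state. The mechanism was developed in~\cite{ZZ2} and is presented as established in the review~\cite{Review}.

There were signs that the situation is less simple. A two-particle retarded oscillator has growing as well as decaying solutions~\cite{Z2019}. In a continuum description, either behavior can occur, depending on the potential~\cite{ZZ2016}. On the other hand, delayed feedback can stabilize an undamped oscillator~\cite{Bhatt,Abdallah}. These results leave open whether some interatomic potential, or some value of the retardation, makes all oscillations of the chain decay.

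The purpose of this paper is to answer that question without expanding in the retardation. For a long monatomic chain the answer is negative, so the main statement of~\cite{ZZ} has to be reversed. We then extend the instability to arbitrary structures, and find a system in which the proposed mechanism does operate. The general tools are classical: the phase criterion for delay equations~\cite{Stepan} and contour integrals for power sums of zeros~\cite{Delves}.

\section{Free oscillations of a monatomic chain at arbitrary retardation}\label{chain}

Let $N$ atoms of mass $m$ form a ring with spacing $a$ and pair potential $v$. Put $\kappa_n=v''(na)/m$ for $n\ge1$ and $\tau=a/c>0$, where $c$ is the speed of propagation of the interaction. The displacements obey
\begin{equation}\label{model}
\ddot U_j(t)=-\kappa_0U_j(t)+\sum_{n\ge1}\kappa_n\left[U_{j-n}(t-n\tau)+U_{j+n}(t-n\tau)\right],\qquad U_{j+N}=U_j .
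\end{equation}
The model of~\cite{ZZ} has $\kappa_0=2\sum_{n\ge1}\kappa_n$. We allow any real $\kappa_0$, and real $\kappa_n$ of either sign, subject only to
\begin{equation}\label{moment}
0<\sum_{n\ge1}n|\kappa_n|<\infty .
\end{equation}
The wave $U_j=e^{zt+iqj}$, with $q\in(2\pi/N)\mathbb Z$, is a solution if
\begin{equation}\label{D}
D(z,q)\equiv z^2+\kappa_0-2\sum_{n\ge1}\kappa_ne^{-n\tau z}\cos nq=0 .
\end{equation}
The function $D$ is analytic in $z$ for $\Re z>0$. A root in this half-plane gives a solution that is bounded in the past and grows in the future.

To first order in $\tau$, the damping coefficient of the wave is
\[
\Gamma(q)=\tau\sum_{n\ge1}n\kappa_n\cos nq .
\]
In~\cite{ZZ} it was taken to be positive for all $q$. But its mean over the Brillouin zone is zero, so it is negative somewhere. This remark locates the error, although it gives no information at finite $\tau$. We now show that \eqref{D} has a root with $\Re z>0$ for every $\tau>0$.

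Suppose, to the contrary, that
\begin{equation}\label{H}
D(z,q)\ne0\quad\text{for all }\Re z>0\text{ and all real }q .
\end{equation}
Under this assumption the phase of $D$ must rise through $\pi/2$ along every path leading from zero frequency to high frequency. We shall construct a path on which it cannot.

\emph{Step 1: the phase.} Fix $R>0$ with $R^2>2|\kappa_0|+4\sum_{n\ge1}|\kappa_n|$. Then $|D/z^2-1|<1/2$ for $\Re z>0$, $|z|\ge R$. The set $\{\Re z>0\}\times\mathbb R$ is simply connected, so by \eqref{H} the function $D$ has a continuous argument $\phi(z,q)$ on it. We choose the branch for which $|\phi-2\arg z|<\pi/6$ when $|z|\ge R$.

For real $z>0$ the function $D$ is real and nonzero, hence $\phi=0$ there. For $z=\sigma+iR$ with $0<\sigma<R/2$ we have $\arg z>\pi/3$. Consequently, for all $q$,
\begin{equation}\label{phase}
\phi(\sigma,q)=0,\qquad \phi(\sigma+iR,q)>\frac\pi2\qquad(0<\sigma<R/2).
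\end{equation}

\emph{Step 2: light-cone variables.} Write $z=\sigma+i\omega$ and set
\[
x=q+\omega\tau,\qquad y=q-\omega\tau,\qquad
\rho_\sigma(\theta)+i\psi_\sigma(\theta)=\sum_{n\ge1}\kappa_ne^{-n\tau\sigma}e^{in\theta},
\]
with $\rho_\sigma,\psi_\sigma$ real. Since the retardation is proportional to the distance, $x$ and $y$ separate in the sum in \eqref{D}:
\begin{align}
\Re D&=\sigma^2-\omega^2+\kappa_0-\rho_\sigma(x)-\rho_\sigma(y),\label{ReD}\\
\Im D&=2\sigma\omega+\psi_\sigma(x)-\psi_\sigma(y),\qquad\qquad \omega=\frac{x-y}{2\tau}.\label{ImD}
\end{align}
Denote by $\rho,\psi$ the functions at $\sigma=0$. By \eqref{moment}, $\rho_\sigma\to\rho$ and $\psi_\sigma\to\psi$ uniformly as $\sigma\to0$, together with their first derivatives.

The function $\psi$ is odd and not identically zero, so $M=\max\psi>0$. The function $M-\sum\kappa_nr^n\sin n\theta$ is harmonic and nonnegative in the unit disc, and equals $M$ at the center. Harnack's inequality gives
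\[
M-\sum_{n\ge1}\kappa_nr^n\sin n\theta\ \ge\ M\,\frac{1-r}{1+r}.
\]
At a point where $\psi(\theta)=M$, divide by $1-r$ and let $r\to1$. The result is $\sum n\kappa_n\sin n\theta\ge M/2$, that is, $\rho'(\theta)\le-M/2$.

Put $d=M-\psi\ge0$. By periodicity and compactness there is $\varepsilon_0\in(0,M)$ such that
\begin{equation}\label{slope}
\rho'(\theta)\le-M/4\quad\text{whenever }d(\theta)\le\varepsilon_0 .
\end{equation}

\emph{Step 3: choice of intervals.} For $0<\varepsilon<\varepsilon_0$, let $\ell(\varepsilon)$ be the greatest length of an interval on which $d\le\varepsilon$. This length is attained and is positive. It is less than $2\pi$, because $d(0)=M$. The function $\ell$ is nondecreasing, so it has points of continuity. We can therefore choose $0<\varepsilon<\varepsilon'<\varepsilon_0$ with
\begin{equation}\label{lengths}
\ell(\varepsilon')-\ell(\varepsilon)<\frac{M\tau}{4R}\,\ell(\varepsilon).
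\end{equation}
Let $I=[\alpha,\beta]$ be an interval of length $\ell(\varepsilon)$ on which $d\le\varepsilon$.

Consider the connected components of the open set $\{d<\varepsilon'\}$ that meet the closed set $\{d\le\varepsilon\}$. By compactness there are finitely many in each period. Starting from the one that contains $I$ and moving to the right, call them $(x_i^-,x_i^+)$, $i=0,1,2,\dots$ Each has length at most $\ell(\varepsilon')$. On each closed gap $[x_i^+,x_{i+1}^-]$, which may be a single point, we have $d>\varepsilon$.

\emph{Step 4: the path.} In the $(x,y)$ plane draw the polygonal path
\[
(\alpha,\alpha)\to(x_0^+,\beta)\to(x_1^-,\alpha)\to(x_1^+,\beta)\to(x_2^-,\alpha)\to\cdots
\]
It starts at $\omega=0$, and $y\in I$ throughout. Since $x_0^+>\beta$, we have $\omega\ge0$ on the whole path. Since $x\to\infty$, the path reaches $\omega=R$ after finitely many segments. We stop it the first time this happens.

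Evaluate \eqref{ReD} and \eqref{ImD} along the path at $\sigma=0$. There are two kinds of segments.

(A) On a segment along which $y$ decreases, $x$ lies in a gap. Hence
\[
\Im D=d(y)-d(x)<0 .
\]

(B) On a segment along which $y$ increases, use a linear parameter $s\in[0,1]$. Then $dy/ds=\ell(\varepsilon)$ and $dx/ds=X$, where $0<X\le\ell(\varepsilon')$. Both $x$ and $y$ lie in the set where \eqref{slope} holds, and $0\le\omega\le R$. By \eqref{lengths},
\begin{align*}
\frac{d}{ds}\Re D&=-\frac{\omega}{\tau}\left[X-\ell(\varepsilon)\right]-\rho'(x)X-\rho'(y)\ell(\varepsilon)\\
&\ge-\frac R\tau\left[\ell(\varepsilon')-\ell(\varepsilon)\right]+\frac M4\,\ell(\varepsilon)>0 .
\end{align*}

These are strict inequalities on finitely many closed segments. They therefore remain true, on the same path, for some small $\sigma\in(0,R/2)$. Fix such a $\sigma$.

By \eqref{phase} there is a first point of the path at which $\phi=\pi/2$, and it is not the starting point. At this point $\Re D=0$ and $\Im D>0$. Just before it $\phi$ is slightly less than $\pi/2$, so $\Re D>0$. The segment by which the path arrives at this point is not of type (A), because $\Im D>0$. It is not of type (B) either, because $\Re D$ has fallen to zero. This contradiction disproves \eqref{H}.

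Thus $D(\cdot,q_0)$ has a zero with $\Re z>0$ for some real $q_0$. By Rouch\'e's theorem such a zero persists for all $q$ near $q_0$. The allowed wave numbers have spacing $2\pi/N$, and we arrive at the following result.

\begin{theorem}\label{T1}
Let $\tau>0$, let $\kappa_0$ be real, and let \eqref{moment} hold. Then there exist $\sigma_0>0$ and an interval of wave numbers, of length $\delta\in(0,2\pi)$, on which equation \eqref{D} has a root with $\Re z\ge\sigma_0$. Both $\sigma_0$ and $\delta$ are independent of $N$. In particular, the ring \eqref{model} has at least $\delta N/2\pi-1$ modes growing at a rate not less than $\sigma_0$.
\end{theorem}

\section{Forced oscillations of the monatomic chain}\label{forced}

Take an allowed wave number $q$ for which \eqref{D} has a root $z$ with $\Re z>0$. Put $c_n=2\kappa_n\cos nq$. Under a bounded continuous force $f$ per unit mass, the normal coordinate satisfies
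\[
\ddot Q(t)+\kappa_0Q(t)-\sum_{n\ge1}c_nQ(t-n\tau)=f(t),\qquad t>0 .
\]
The initial data are a bounded continuous history of $Q$ and the velocity $\dot Q(0)$. Define
\[
L(t)=\dot Q(t)+zQ(t)+\sum_{n\ge1}c_n\int_{t-n\tau}^{t}e^{z(t-s-n\tau)}Q(s)\,ds .
\]
Differentiating and using the equation of motion, we find
\[
\dot L=zL-D(z,q)Q+f=zL+f .
\]
Therefore
\begin{equation}\label{L}
L(t)=e^{zt}\left[L(0)+\int_0^\infty e^{-zs}f(s)\,ds\right]+O(1).
\end{equation}
If $Q$ is bounded, then so is $\ddot Q$ by the equation of motion. Hence $\dot Q$ and $L$ are bounded too, and the bracket in \eqref{L} must vanish.

Thus the motion is unbounded unless the initial data satisfy one particular linear relation for each growing mode. An arbitrarily small change of the initial velocity violates this relation. No bounded external force can make a long monatomic chain forget its initial state.

\section{Free oscillations of an arbitrary harmonic structure}\label{general}

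Now consider any finite system of atoms, in any dimension and with arbitrary masses. It may be a molecule, a crystal sample or a glass. Let $U_1,\dots,U_\nu$ be the Cartesian components of the displacements, each multiplied by the square root of the atomic mass. The equations are
\begin{equation}\label{net}
\ddot U_i(t)=-\sum_{j=1}^{\nu}\Phi_{ij}U_j(t-\tau_{ij}).
\end{equation}
Here $\Phi$ is the real symmetric dynamical matrix, and $c\tau_{ij}$ is the equilibrium distance between the atoms that carry the components $i$ and $j$. We use only that the $\tau_{ij}$ are nonnegative and symmetric, vanish for $i=j$, and satisfy the triangle inequality. Periodic samples are included if the range of the forces is less than half the size of the sample.

Introduce
\begin{equation}\label{scales}
\Omega^2=\max_i\sum_j|\Phi_{ij}|,\qquad
\tau_*=\max_{\Phi_{ij}\ne0}\tau_{ij},\qquad
W=\sum_{i,j}\tau_{ij}\Phi_{ij}^2 .
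\end{equation}
The quantity $\Omega$ bounds the frequencies of the unretarded system. We assume that $W>0$, which means that at least one interaction is retarded, and that
\[
\xi\equiv\Omega\tau_*\le1/3 .
\]
The instability will follow from two sum rules for the characteristic roots.

The characteristic equation is $\det[z^2+B(z)]=0$, where $B_{ij}(z)=\Phi_{ij}e^{-z\tau_{ij}}$. On the circle $|z|=R_0=5\Omega/4$, the row-sum norm of $B/z^2$ is at most $(16/25)e^{5/12}<1$. Hence the series
\[
\log\det\left(1+\frac{B}{z^2}\right)=\sum_{p\ge1}\frac{(-1)^{p+1}}{p}\,\frac{\tr B(z)^p}{z^{2p}}
\]
converges uniformly on this circle and is single-valued there. By the argument principle the circle encloses exactly $2\nu$ roots $z_k=\sigma_k+i\omega_k$, counted with multiplicity. Integration by parts gives their power sums, for $l\ge1$:
\begin{equation}\label{power}
S_l\equiv\sum_kz_k^{\,l}=l\sum_{p\ge1}\frac{(-1)^p}{p}\,[z^{2p-l}]\tr B(z)^p .
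\end{equation}
Here $[z^r]$ denotes a Taylor coefficient at the origin, taken to be zero for $r<0$.

Since $\tau_{ii}=0$, the trace $\tr B$ does not depend on $z$. The term $p=1$ therefore contributes neither to $S_1$ nor to $S_3$. Further, $\tr B^2=\sum\Phi_{ij}^2e^{-2z\tau_{ij}}$, so the term $p=2$ contributes exactly $-3W$ to $S_3$.

To estimate the other terms, write $\tr B^p$, $p\ge2$, as a sum over closed walks $i_1,\dots,i_p,i_1$. A walk contributes $we^{-zT}$, where $w=\Phi_{i_1i_2}\cdots\Phi_{i_pi_1}$ and $T=t_1+\dots+t_p$ is the sum of the retardations of its steps. If $w\ne0$, then $T\le p\tau_*$. The triangle inequality gives $t_1\le t_2+\dots+t_p$, and so
\[
t_1\le\sum_{h=2}^p\sqrt{t_1t_h}.
\]
Let $A_{ij}=|\Phi_{ij}|$ and $C_{ij}=\sqrt{\tau_{ij}}\,|\Phi_{ij}|$. The operator norm of $A$ is at most $\Omega^2$, and the squared Hilbert--Schmidt norm of $C$ is $W$. By cyclic symmetry,
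\[
\sum_{\rm walks}|w|\,T=p\sum_{\rm walks}|w|\,t_1
\le p\sum_{h=2}^p\tr\left(CA^{h-2}CA^{p-h}\right)\le p(p-1)\,W\Omega^{2p-4}.
\]
It follows that, for $r\ge1$,
\begin{equation}\label{coef}
\left|[z^r]\tr B^p\right|\le p(p-1)\,W\Omega^{2p-4}\,\frac{(p\tau_*)^{r-1}}{r!}.
\end{equation}
Substitution into \eqref{power} yields
\begin{align*}
|S_3+3W|&\le3W\sum_{p\ge3}a_p, & a_p&=\frac{(p-1)(p\xi)^{2p-4}}{(2p-3)!},\\
|S_1|&\le\frac{W}{\Omega^2}\sum_{p\ge2}b_p, & b_p&=\frac{(p-1)(p\xi)^{2p-2}}{(2p-1)!}.
\end{align*}
The first terms are $a_3=3\xi^2\le1/3$ and $b_2=2\xi^2/3\le2/27$. The ratios of successive terms are
\begin{align*}
\frac{a_{p+1}}{a_p}&=\xi^2\Bigl(1+\frac1p\Bigr)^{2p}\frac{p^4}{(p^2-1)^2}\,\frac{p}{2(2p-1)}\le\xi^2e^2\cdot\frac{81}{64}\cdot\frac3{10}<\frac13\qquad(p\ge3),\\
\frac{b_{p+1}}{b_p}&=\xi^2\Bigl(1+\frac1p\Bigr)^{2p}\frac{p^2}{2(p-1)(2p+1)}\le\xi^2e^2\cdot\frac25<\frac13\qquad(p\ge2).
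\end{align*}
Hence $\sum a_p\le1/2$ and $\sum b_p\le1/9$. We obtain the sum rules
\begin{equation}\label{rules}
\Re S_3\le-\frac32W,\qquad |S_1|\le\frac{W}{9\Omega^2}.
\end{equation}
Combining them,
\[
\sum_k\sigma_k\left(R_0^2-\sigma_k^2+3\omega_k^2\right)=\Re\left(R_0^2S_1-S_3\right)\ge\left(\frac32-\frac{25}{144}\right)W>\frac54W .
\]
Each of the $2\nu$ factors $R_0^2-\sigma_k^2+3\omega_k^2$ lies between $0$ and $4R_0^2=25\Omega^2/4$. Thus the largest $\sigma_k$ is positive and exceeds $W/(10\nu\Omega^2)$.

\begin{theorem}\label{T2}
If $W>0$ and $\Omega\tau_*\le1/3$, then the system \eqref{net} has a characteristic root with
\begin{equation}\label{rate}
\Re z>\frac{W}{10\,\nu\,\Omega^2}.
\end{equation}
\end{theorem}

For a macroscopic sample $W$ is proportional to $\nu$, so the bound does not deteriorate with size. Its order of magnitude cannot be improved. Indeed, for the nearest-neighbor ring with $\kappa_0=2\kappa_1>0$ and even $N\ge4$, the right-hand side of \eqref{rate} is $\kappa_1\tau/20$. The roots of \eqref{D} of largest real part in this ring have $\Re z=\kappa_1\tau+o(\tau)$ as $\tau\to0$, and they occur at $q=\pi$.

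The restriction on the retardation can be dropped if all bonds have the same length and the on-site terms are isotropic and equal. In this case \eqref{net} takes the form
\begin{equation}\label{single}
\ddot U(t)=-\omega_0^2U(t)+KU(t-\tau),\qquad\omega_0>0,
\end{equation}
where $K\ne0$ is real and symmetric with zero diagonal. Since $\tr K=0$, the matrix $K$ has eigenvalues $b$ of both signs. Each eigenvalue gives the equation
\[
z^2+\omega_0^2=be^{-z\tau},
\]
whose stability chart is classical~\cite{Bhatt}. We derive the two facts that we need.

First, the roots with $\Re z\ge0$ stay bounded when $b$ is bounded. If $z=i\omega$ is a root and $b\ne0$, then $r=\omega_0^2-\omega^2=be^{-i\omega\tau}$ is real and nonzero. The root is simple, and
\[
\Re\left(b\,\frac{dz}{db}\right)=\Re\frac{r}{2i\omega+\tau r}>0 .
\]
So, as $|b|$ increases, no root can leave the right half-plane.

Second, for small $b$ the root near $i\omega_0$ satisfies
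\[
\Re z=
\begin{cases}
-\dfrac{b\sin\omega_0\tau}{2\omega_0}+O(b^2), & \sin\omega_0\tau\ne0,\\[2mm]
\dfrac{\tau b^2}{4\omega_0^2}+O(b^3), & \sin\omega_0\tau=0 .
\end{cases}
\]
It therefore enters the right half-plane for at least one sign of $b$. By the first fact, every $b$ of that sign gives a growing solution.

\begin{theorem}\label{T3}
The system \eqref{single} has a characteristic root with $\Re z>0$ for every $\tau>0$.
\end{theorem}

This covers the nearest-neighbor ring with $\kappa_0>0$ for every $N\ge2$. It also covers periodic samples of monatomic simple, body-centered and face-centered cubic crystals with nearest-neighbor forces. For these crystals the on-site matrix is scalar by symmetry.

\section{Damping and dynamic equilibrium in a diatomic chain}\label{diatomic}

Theorems~\ref{T1}--\ref{T3} leave room for complete damping in a lattice with unequal atoms and large retardation. We now show that it occurs there.

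Take a ring of $N\ge2$ cells with equally spaced atoms. Let the masses $m_1<m_2$ alternate, and let the stiffnesses $v_1,v_2>0$, $v_1\ne v_2$, alternate as well:
\begin{equation}\label{di}
\begin{aligned}
m_1\ddot U_j(t)&=v_1\left[V_j(t-\tau)-U_j(t)\right]+v_2\left[V_{j-1}(t-\tau)-U_j(t)\right],\\
m_2\ddot V_j(t)&=v_1\left[U_j(t-\tau)-V_j(t)\right]+v_2\left[U_{j+1}(t-\tau)-V_j(t)\right].
\end{aligned}
\end{equation}
Put $\omega_i^2=(v_1+v_2)/m_i$, so that $\omega_2<\omega_1$. The characteristic equation at wave number $q$ is
\begin{equation}\label{P}
P(z)\equiv\Bigl(1+\frac{z^2}{\omega_1^2}\Bigr)\Bigl(1+\frac{z^2}{\omega_2^2}\Bigr)=\lambda e^{-2z\tau},
\qquad\lambda=\frac{|v_1+v_2e^{iq}|^2}{(v_1+v_2)^2}.
\end{equation}
Here $0<\lambda\le1$, and $\lambda=1$ only for $q=0$. We consider two regimes:
\begin{align}
&\omega_1\tau<\frac\pi2,\label{short}\\
&\omega_2\tau<\frac\pi2<\omega_1\tau<\pi,\qquad P\Bigl(\frac{i\pi}{2\tau}\Bigr)<-1,\qquad P\Bigl(\frac{i\pi}{\tau}\Bigr)>1 .\label{long}
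\end{align}
We follow the roots as $\lambda$ increases from $0$ to $1$. Those with $\Re z\ge0$ satisfy $|P(z)|\le\lambda$, so they remain bounded.

Since $P(i\omega)$ is real, an imaginary root with $\lambda>0$ must have
\[
\omega=\frac{n\pi}{2\tau},\qquad\lambda=(-1)^nP\Bigl(\frac{in\pi}{2\tau}\Bigr),\qquad n\in\mathbb Z .
\]
In regime \eqref{short}, the last expression is negative for odd $n$ and exceeds $9$ for even $n\ne0$. In regime \eqref{long}, its modulus exceeds $1$ for all $n\ne0$, because $P(i\omega)$ increases for $\omega>\omega_1$.

In both regimes, then, the only imaginary root for $0<\lambda\le1$ is $z=0$ at $\lambda=1$. This root is simple and has $dz/d\lambda=1/(2\tau)>0$, so it reaches the origin from the left. Hence the number of roots with $\Re z>0$ is the same for all $\lambda\in(0,1]$.

For small $\lambda$, such roots can lie only near the simple zeros $\pm i\omega_1$ and $\pm i\omega_2$ of $P$. At $\lambda=0$ we have $dz/d\lambda=e^{-2z\tau}/P'(z)$, which gives
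\[
\Re\frac{dz}{d\lambda}\bigg|_{\pm i\omega_1}=\frac{\omega_1\omega_2^2\sin2\omega_1\tau}{2(\omega_1^2-\omega_2^2)},
\qquad
\Re\frac{dz}{d\lambda}\bigg|_{\pm i\omega_2}=-\frac{\omega_2\omega_1^2\sin2\omega_2\tau}{2(\omega_1^2-\omega_2^2)}.
\]
The second expression is negative in both regimes. The first is positive in regime \eqref{short} and negative in regime \eqref{long}. So there are exactly two growing roots for each $q$ in the first regime, and none in the second.

We now use a standard property of finite linear retarded systems~\cite[Ch.~7]{Hale}. If all characteristic roots have negative real parts, apart from a simple root at zero, then every solution tends exponentially to a constant solution. For \eqref{di} the constant solutions are the rigid translations. Moreover, in regime \eqref{long} the characteristic matrix is invertible at $z=i\gamma$ for every real $\gamma\ne0$. Each harmonic force of such a frequency therefore has a unique harmonic response.

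\begin{theorem}\label{T4}
Under \eqref{short}, the chain \eqref{di} has a growing mode at every wave number. Under \eqref{long}, every free motion tends exponentially to rest, for any $N$. If, in addition, the chain is driven by a finite sum of harmonic forces with nonzero frequencies, then every motion tends exponentially to one and the same stationary oscillation, up to a constant translation.
\end{theorem}

For example, take $m_2=7m_1$ and $\omega_1\tau=3\pi/4$. The two values of $P$ in \eqref{long} are then $-95/81$ and $721/81$, so all oscillations are damped.

More generally, fix any $\omega_1\tau\in(\pi/2,\pi)$. Conditions \eqref{long} hold once $m_2/m_1$ is large enough. For this chain \eqref{scales} gives $\Omega^2=\omega_1^2+\omega_1\omega_2$, which tends to $\omega_1^2$ as $m_2/m_1\to\infty$. Thus completely damped chains exist with $\Omega\tau_*$ arbitrarily close to $\pi/2$.

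\section{Discussion}

The instability is a property of the equations, not of real crystals. For $\tau\sim10^{-18}$~s and $\kappa_1\sim10^{26}$~s$^{-2}$, the short waves of the model would grow at a rate $\kappa_1\tau\sim10^{8}$~s$^{-1}$. For $\Omega\sim10^{14}$~s$^{-1}$, Theorem~\ref{T2} applies to all forces whose range is below about a micrometer. By contrast, the damping of Section~\ref{diatomic} requires a retardation longer than a quarter of the period $2\pi/\omega_1$.

The model retards the forces between different atoms, but omits the reaction of the field on the atom that emits it. In Section~\ref{general} this omission appears as the fact that $\tr B(z)$ is constant. In the microscopic electrodynamics of crystals the radiation reaction is retained, and it cancels against a part of the retarded lattice sum~\cite{Sipe,Lerose}. The theorems above show that no choice of the interatomic potential can make up for leaving it out.

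The results can be summarized as follows.
\begin{enumerate}
\item A long monatomic chain has a positive fraction of exponentially growing modes, for every retardation time and all force constants satisfying \eqref{moment}. Its forced motions are unbounded, except for special initial data.
\item Every finite harmonic structure with $0<\Omega\tau_*\le1/3$ is unstable, with the growth rate \eqref{rate}. Neither periodicity nor equality of the masses is needed.
\item Lattices of identical atoms with one bond length and isotropic on-site terms are unstable for every retardation time, in any dimension.
\item Retardation alone can damp all oscillations of a diatomic chain and bring it to dynamic equilibrium with an external field. Within the family \eqref{di}, the infimum of the values of $\omega_1\tau$ that permit this is exactly $\pi/2$.
\end{enumerate}

All these statements concern the harmonic approximation. Two questions remain open. The best constant in Theorem~\ref{T2} is only shown to lie in $[1/3,\pi/2]$. We have also not treated monatomic lattices in two or three dimensions that have several bond lengths and large retardation.

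\section{Conclusion}

Retardation of the mutual forces makes the dynamics of a harmonic lattice irreversible. At the retardations met in solids, however, it amplifies some oscillations while damping others, and in a long monatomic chain it does so at every retardation. A derivation of the zeroth law from the finite speed of interactions must therefore include further terms, such as the action of the field on its own sources.

\end{document}
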